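\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\word}[1]{\langle #1\rangle}

\begin{document}

\title{The complexity of braid forcing in the horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every countable partially ordered set embeds in
Boyland's forcing order on the braid types of periodic orbits of Smale's
horseshoe, and that it is NP-hard to decide whether one horseshoe orbit
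forces another. Both statements hold for orbits of pseudo-Anosov type.
They are deduced from a two-dimensional kneading criterion, valid for
all such orbits: $R$ forces $P$ if each point of $P$ is exceeded, in
both its past and its future, by some point of $R$.
\end{abstract}

\maketitle

\section{Introduction and background}

Which periodic orbits must a map have, once it is known to have a given
one? In dimension one the best known answers are short. Sharkovskii's
theorem orders the periods of interval maps linearly, and kneading
theory does the same for the periodic orbits of unimodal maps: to find
out whether one such orbit forces another, it is enough to compare two
words. Boyland's forcing order on braid types~\cite{Boy94} poses the
question for homeomorphisms of the disk. Smale's horseshoe, whose orbits
are coded by the same words as those of unimodal maps, is the natural
place to look for an answer of the same kind.

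There are algorithms which decide whether one given braid type forces
another \cite{BH,Los,JZ}, but descriptions of the order itself have been
confined to particular families. Handel~\cite{Han} showed that forcing
between pseudo-Anosov $3$-braids is a subword order. Hall~\cite{Ha94}
found a chain of horseshoe orbits on which it agrees with the unimodal
order. De Carvalho and Hall~\cite{dCH02} conjectured that the horseshoe
braid types fall into such chains, labelled by words called decorations,
with forcing between chains governed by a partial order on the labels.
They proved that the star decorations give chains~\cite{dCH04}. They
later did the same for the pseudo-Anosov orbits of any \emph{lone}
decoration, and showed how to compute which of these are forced by an
arbitrary horseshoe orbit~\cite{dCH10}. Further periodic and homoclinic
families are treated in~\cite{Col,Kin,Men}. Within these families
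forcing comes down to comparing words or rational numbers, and one might
hope that the same is true throughout the horseshoe.

This paper shows that the hope is justified in one direction only. There
is a simple comparison of words which implies forcing, for every pair of
pseudo-Anosov horseshoe orbits (Theorem~\ref{thm:dom}). The order
itself, however, contains a copy of every countable partial order
(Theorem~\ref{thm:univ}), and deciding it is NP-hard
(Theorem~\ref{thm:hard}).

The source of the hardness is that many horseshoe orbits can have the
same braid type. Given a Boolean formula, a braid type is constructed
whose representatives record choices of truth values, and a second orbit
is constructed which can force a representative only if those choices
satisfy the formula. The main work is to exclude unexpected
representatives. This is done by measuring linking numbers with short
forced orbits, which turn out to count subwords.

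Section~\ref{sec:statements} contains the statements of the theorems,
and Section~\ref{sec:known} the known results on which they depend.
Theorem~\ref{thm:dom} is proved in Section~\ref{sec:dom}, and three
further tools are set up in Section~\ref{sec:tools}.
Theorems~\ref{thm:univ} and~\ref{thm:hard} are proved in
Sections~\ref{sec:univ} and~\ref{sec:hard}, except for the lemma which
identifies the representatives, whose proof occupies
Section~\ref{sec:app}.

\subsection{The horseshoe and the main theorems}
\label{sec:statements}

All homeomorphisms preserve orientation. Finite invariant sets $X$ and
$Y$ of disk homeomorphisms $f$ and $g$ have the same \emph{braid type}
if there is a homeomorphism $h$ with $h(X)=Y$ such that $h^{-1}gh$ is
isotopic to $f$ relative to $X$. A periodic orbit is said to be of
finite order, reducible, or pseudo-Anosov according to the Thurston type
of this isotopy class. An orbit $R$ \emph{forces} an orbit $P$ if every
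disk homeomorphism with an orbit of the braid type of $R$ also has one
of the braid type of $P$. This is a partial order on braid
types~\cite{Boy94}.

The following standard model $F\colon D^2\to D^2$ of the horseshoe will
be used. The square $S=[0,1]^2$ contains strips
$V_0=[0,1/3]\times[0,1]$ and $V_1=[2/3,1]\times[0,1]$, on which $F$ is
given by $(3x,y/3)$ and $(3-3x,1-y/3)$ respectively. The strip between
them is sent to a bend on the right of $S$. The stadium $T$, obtained by
attaching a cap to each vertical side of $S$, is mapped into itself, and
both caps are mapped into the left one. The preimage $F^{-1}(S)$ is an
arch with legs $V_0$ and $V_1$, whose top lies above $S$ and outside
$T$. The boundary $\partial D^2$ is fixed pointwise, and the periodic
points outside $S$ are fixed points which link no other orbit.

The forward itinerary of $z\in S$ records which of $V_0$ and $V_1$
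contains each of $z,F(z),\ldots$; it ends with the symbol $*$ if the
orbit lands between the strips. The backward itinerary records in the
same way which of $F(V_0)$ and $F(V_1)$ contains each of
$z,F^{-1}(z),\ldots$. Itineraries are compared in the \emph{unimodal
order}: at the first disagreement $0<*<1$ if an even number of $1$s has
been passed, and $1<*<0$ otherwise. This gives the horizontal order of
points for forward itineraries, and the vertical order for backward
ones. A periodic orbit is described by a cyclic word, and its
\emph{code} is this word read from the rightmost point.

\begin{defns}
The \emph{past} $b(z)$ of $z$ is the backward itinerary of $z$, and its
\emph{future} $f(z)$ is the forward itinerary of $F(z)$. Thus a point
with two-sided itinerary $(z_i)$ has \emph{symbol} $z_0$, past
$z_{-1}z_{-2}\ldots$ and future $z_1z_2\ldots$. A point $y$
\emph{dominates} $z$ if $b(y)>b(z)$ and $f(y)>f(z)$. An orbit $R$
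\emph{dominates} an orbit $P$ if each point of $P$ is dominated by some
point of $R$.
\end{defns}

\begin{thm}
\label{thm:dom}
Let $P$ and $R$ be pseudo-Anosov horseshoe orbits. If $R$ dominates $P$,
then $R$ forces $P$.
\end{thm}

\begin{exmp}
A pseudo-Anosov orbit whose word contains $0^a1010^a$ or $0^a1110^a$
forces every pseudo-Anosov orbit whose word does not contain $0^a$.
\end{exmp}

The comparison of pasts and futures is the one suggested by the pruning
fronts of~\cite{CGP}. The closest earlier criteria are those
of~\cite{Ha94} and~\cite{dCH10}, in which $R$ and $P$ respectively are
restricted to special families, and those which require a whole basic
set to be free of bigons (see~\cite{BL,Men}).

\begin{thm}
\label{thm:univ}
Let $\Pi$ be a countable partially ordered set. There are pseudo-Anosov
horseshoe orbits $P_x$, $x\in\Pi$, such that $P_x$ forces $P_y$ if and
only if $x\ge y$.
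\end{thm}

\begin{thm}
\label{thm:hard}
There is a polynomial time algorithm which, given a Boolean formula in
conjunctive normal form, outputs the codes of two pseudo-Anosov
horseshoe orbits $P$ and $R$ such that $R$ forces $P$ if and only if the
formula is satisfiable. In particular, forcing between horseshoe orbits
is NP-hard.
\end{thm}

By Theorem~\ref{thm:univ}, forcing in the horseshoe cannot be described
by comparing any finite list of real-valued invariants. By
Theorem~\ref{thm:hard}, it cannot be described by any rule which runs in
polynomial time unless $\mathsf{P}=\mathsf{NP}$. The same holds for
arbitrary braids given as words in the Artin generators, since the braid
of a horseshoe orbit is easily written down from its code. Whether the
problem belongs to NP is not considered here.

\subsection{Known results}
\label{sec:known}

For $q=m/n\in(0,1/2)$ in lowest terms, let
\[
c_q=10^{\kappa_1}1^20^{\kappa_2}1^2\ldots1^20^{\kappa_m}1,
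\qquad\text{where}\quad
\sum_{i=1}^k(\kappa_i+2)=\lfloor k/q\rfloor+1\quad(1\le k\le m).
\]
This word is a palindrome of length $n+1$. Define $w_q$ by
$c_q=10w_q01$. In the next theorem $c$ and $c'$ are arbitrary elements
of $\{0,1\}$. Part~a) is due to Holmes and Williams~\cite{HW}, parts~b)
and~c) to Hall~\cite{Ha94}, and part~d) to de Carvalho and
Hall~\cite[\S1.1]{dCH04}; see also~\cite[\S2]{dCH10}.

\begin{thm}
\label{thm:known}
\begin{enumerate}[a)]
\item The finite order orbits of period greater than $2$ are those with
codes $10w_qc$. In particular, the runs of $0$s in such an orbit differ
in length by at most $1$.
\item There is a braid type invariant, the \emph{height}, which is equal
to $q$ for the orbits in~a), and to $1/(a+1)$ for any orbit whose code
begins $10^a1c10$ with $a\ge2$.
\item The two orbits with codes $c_qc$ are pseudo-Anosov, and no other
horseshoe orbit has the braid type of either.
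\item If $q<r<1/2$, then the four orbits with codes $c_qcw_rc'$ are
pseudo-Anosov, and no other horseshoe orbit has the braid type of any of
them.
\end{enumerate}
\end{thm}

The isotopy stability theorem of Asimov and Franks~\cite{AF} and
Hall~\cite{Ha91} is needed in the following form
(see~\cite{Boy94,Boy99}).

\begin{thm}
\label{thm:stable}
Let $\Phi\colon D^2\to D^2$ be pseudo-Anosov relative to a periodic
orbit $R$, and let $P$ be another periodic orbit of $\Phi$ in the
interior of $D^2$. Then every homeomorphism isotopic to $\Phi$ relative
to $R$ has a periodic orbit $P'$ such that $R\cup P'$ has the same braid
type as $R\cup P$.
\end{thm}

The braid of a finite invariant set in $S$ is a positive permutation
braid, in which two strings cross when $F$ reverses the horizontal order
of the corresponding points~\cite{HW}. From the formulas for $F$,
\begin{equation}
\label{eq:cross}
\text{two strings cross if and only if the point with smaller future has
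symbol $1$.}
\end{equation}
The \emph{linking number} $\lk(X,Y)$ of two orbits is half the number of
crossings between them. A permutation braid on $N$ strings has exponent
sum between $0$ and $N(N-1)/2$, while a full twist has exponent sum
$N(N-1)$. Hence two finite invariant sets of $F$ with the same braid
type have conjugate braids, and linking numbers are invariants of their
braid type.

Pseudo-Anosov orbits will be recognized by means of the following
version of a coprimality argument of Boyland~\cite{Boy94}.

\begin{lem}
\label{lem:coprime}
Let $P$ be a horseshoe orbit of period $n>1$, and let $\lambda(P)$ be
the sum of $\lceil k/2\rceil$ over the maximal runs $1^k$ in its word.
If $n$ and $\lambda(P)$ are coprime, then $P$ is not reducible.
\end{lem}

\begin{proof}
By~\eqref{eq:cross}, $\lambda(P)>0$ is the linking number of $P$ with
the fixed point of code $1$. This point has non-zero index, and all
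other fixed points have linking number $0$. By Nielsen theory, every
homeomorphism isotopic to $F$ relative to $P\cup\partial D^2$ therefore
has a fixed point with linking number $\lambda(P)$. If $P$ were
reducible, one such homeomorphism would cyclically permute $d$ disjoint
disks, each containing $n/d$ points of $P$, where $1<d<n$. Its fixed
points would lie outside these disks, so their linking numbers would be
divisible by $n/d$.
\end{proof}

\section{Domination implies forcing}
\label{sec:dom}

The idea is to mark both $P$ and $R$, and to show that the resulting
pseudo-Anosov map has no $1$-pronged singularities on $P$. The marks on
$P$ can then be erased.

\begin{lem}
\label{lem:prongs}
Let $X$ be a finite union of horseshoe orbits of period greater than
$1$, and let $P\subset X$ be an orbit each of whose points is dominated
by a point of $X$. Suppose that $P$ lies in a pseudo-Anosov component of
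the Thurston decomposition of $F$ relative to $X$. Then this component
has at least two prongs at each point of $P$.
\end{lem}

\begin{proof}
Collapse $\partial D^2$ to a puncture $\infty$. The horizontal and
vertical lines through a point $x\in P$ bound four open quadrants. Two
homotopic arcs $h(K)$ and $v(K)$, starting at $x$, are associated to
each quadrant $K$ as follows. If $K$ meets $X$, let $r(K)$ be the point
of $K\cap X$ at least horizontal distance from $x$. The rectangle with
opposite corners $x$ and $r(K)$ contains no other point of $X$. The arcs
are the two paths from $x$ to $r(K)$ around its boundary, with $h(K)$
setting out horizontally and $v(K)$ vertically. If $K$ misses $X$, they
are the horizontal and vertical rays to $\infty$ which bound $K$.

Let $K'$ be the quadrant at $F(x)$ into which $F$ sends the part of $K$
near $x$. The claim is that
\begin{equation}
\label{eq:disjoint}
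\text{$F(h(K))$ and $v(K')$ have disjoint interiors.}
\end{equation}
Here, if $F(h(K))$ ends at $\infty$, its final part is replaced by a
horizontal ray from the left side of $S$. This does not change its
homotopy class, since $X\subset F(S)$. Let $V$ be the strip $V_0$ or
$V_1$ containing $x$, and write $r=r(K)$ and $r'=r(K')$ when these are
defined. There are four cases.
\begin{enumerate}[i)]
\item $K\cap V$ meets $X$. Then $r\in V$, and $F(h(K))$ runs
horizontally and then vertically to $F(r)\in K'$. Either $r'=F(r)$, or
$r'$ is horizontally closer than $F(r)$ to $F(x)$.
So~\eqref{eq:disjoint} holds.
\item $K\cap V$ misses $X$, and $K$ faces away from the other strip.
Then $F(h(K))$ is a horizontal ray, which $v(K')$ meets only at its
ends.
\item $K\cap V$ misses $X$, and $K$ faces the other strip and lies below
$x$. Then $K'\cap S\subset F(K\cap V)$, so $K'$ misses $X$, and $v(K')$
is the vertical ray through the horizontal side of $S$ nearest to
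$F(x)$. The arc $F(h(K))$ runs to the right, goes around the bend, and
returns in the other horizontal strip. It does not meet this ray.
\item $K\cap V$ misses $X$, and $K$ faces the other strip and lies above
$x$. A point of $X$ which dominates $x$ belongs to $K$, and so lies in
the other strip. The point $r$ is at least as close to the middle of $S$
as this point, so $f(r)>f(x)$. Hence $F(r)$ is to the right of $F(x)$,
and belongs to $K'$. The arc $F(h(K))$ runs to the right at the level of
$F(x)$, goes around the bend, returns as far as the vertical line
through $F(r)$, and follows this line to $F(r)$. Since $r'$ is either
$F(r)$ or to the left of it, \eqref{eq:disjoint} holds.
\end{enumerate}

Now give the complement of $X\cup\{\infty\}$ a hyperbolic metric of
finite area. Let $\tilde x$ be a cusp of the universal cover lying over
$x$, and let $\tau$ generate its stabilizer. The complement of
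$\tilde x$ in the circle at infinity is a line, on which $\tau$ acts as
a translation. The quadrants at $x$ lift to a sequence of quadrants
$\tilde K_j$ ($j\in\mathbb Z$) at $\tilde x$, in anticlockwise order,
with $\tilde K_0$ lying over the lower right quadrant. Let $e_j$ be the
far end of the lift of the arc associated to $\tilde K_j$. Arcs from
$\tilde x$ with disjoint interiors have their ends in the same weak
order as their initial directions. Hence, with the corresponding
orientation of the line, $e_j\le e_{j+1}$ and $e_{j+4}=\tau(e_j)$.

For the same reason, \eqref{eq:disjoint} shows that a lift of $F$ sends
the end associated to a lifted quadrant either to the end associated to
the image quadrant, or to the horizontal side of it. Since lifts
preserve order, this remains true for iterates. Let $n$ be the period of
$P$, and let $g$ be the lift of $F^{2n}$ which fixes $\tilde x$ and each
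$\tilde K_j$. Then
\[
g(e_0)\ge e_0,\qquad g(e_1)\le e_1,\qquad g(e_2)\ge e_2,\qquad
g(e_3)\le e_3,
\]
so $g$ maps each of $[e_0,e_1]$ and $[e_2,e_3]$ into itself.

Suppose that there are $p$ prongs at $x$. By the standard description of
lifts of pseudo-Anosov components~\cite{HT}, the fixed points of $g$ on
the line are the ends of the stable and unstable prongs at $\tilde x$.
None of them is a cusp, they are alternately repelling and attracting,
and each fundamental domain of $\tau$ contains $p$ attracting ones.
Since the $e_j$ are cusps, each of $(e_0,e_1)$ and $(e_2,e_3)$ contains
an attracting fixed point. Thus $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
The point of $P$ with greatest future is dominated by $R$, so $P\ne R$.
Let $X=P\cup R$. Suppose that a reducing curve of the Thurston
decomposition of $F$ relative to $X$ encloses $j$ points of $R$ and $k$
points of $P$. Since both orbits are irreducible, $j\in\{0,1,\#R\}$ and
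$k\in\{0,1,\#P\}$. A reducing curve which encloses the whole of one
orbit is invariant, and so encloses none of the other. Therefore either
$j=k=1$, or the curve encloses exactly $P$ or exactly $R$.

If $j=k=1$, then the images of the curve pair the points of $P$ with
those of $R$. The two orbits then have the same braid type, and there is
nothing to prove. If there is no such curve, then $P$ lies in a single
component, which is pseudo-Anosov because $P$ is. By
Lemma~\ref{lem:prongs} it has no $1$-prongs on $P$. Were there any
reducing curve, this component would be a sphere with the marked points
$P$ and at most two holes. This is impossible, since by the
Euler--Poincar\'e formula a pseudo-Anosov map of the sphere has at least
four $1$-prongs.

Hence $F$ is isotopic relative to $X$ to a pseudo-Anosov map $\Phi$ with
no $1$-prongs on $P$. Then $\Phi$ is also pseudo-Anosov relative to $R$,
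and Theorem~\ref{thm:stable} applies.
\end{proof}

If the periods are different, the case $j=k=1$ cannot occur. Applying
Theorem~\ref{thm:stable} to a conjugate of $F$ then gives the following.

\begin{cor}
\label{cor:link}
Let $X$ and $Q$ be pseudo-Anosov horseshoe orbits of different periods,
and suppose that $X$ dominates $Q$. If $X'$ is a horseshoe orbit with
the braid type of $X$, then there is a horseshoe orbit $Q'$ with the
braid type of $Q$ such that $\lk(X',Q')=\lk(X,Q)$.
\end{cor}

\section{Pruning disks and linking numbers}
\label{sec:tools}

\subsection{Removing orbits}

\begin{defn}
A \emph{cut} is a finite itinerary, that is, a word in $0$ and $1$
followed by $*$. Let $\beta$ and $\varphi$ be cuts. The points of $S$
with backward itinerary $\beta$ form a horizontal strip, and those with
forward itinerary $\varphi$ form a vertical strip. The preimage of the
vertical mid-line of the second strip is an arch, whose legs cross the
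horizontal mid-line of the first. Let $\Delta(\beta,\varphi)$ be the
closed disk which lies under this arch and above this line.
\end{defn}

A point whose past is less than $\beta$, or whose future is less than
$\varphi$, lies outside $\Delta(\beta,\varphi)$. A periodic point $z\in
S$ lies in it if and only if $b(z)>\beta$ and $f(z)>\varphi$.

The next lemma is a simple instance of de Carvalho's pruning
construction~\cite{dC}. A proof is included because several overlapping
disks are needed.

\begin{lem}
\label{lem:prune}
Let $U$ be a finite union of disks
$\Delta_j=\Delta(\beta_j,\varphi_j)$. Suppose that the forward orbit of
each point of $\Delta_j$ with future $\varphi_j$, and the backward orbit
of each point of $\Delta_j$ with past $\beta_j$, never returns to $U$.
If a horseshoe orbit $R$ is disjoint from $U$, then every braid type
forced by $R$ is that of a horseshoe orbit disjoint from $U$.
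\end{lem}

\begin{proof}
After discarding disks contained in others, it can be assumed that
$\beta_1<\cdots<\beta_k$ and $\varphi_1>\cdots>\varphi_k$. Let $E_j$ and
$C_j$ be the sets of points of $\Delta_j$ with past $\beta_j$ and with
future $\varphi_j$ respectively. They are neighbourhoods in $\Delta_j$
of the two arcs which make up its boundary. So there is a homeomorphism
$h_j$ supported in $\Delta_j$ with $h_j(\Delta_j\setminus E_j)\subset
C_j$. Put $h=h_1\circ\cdots\circ h_k$ and $G=F\circ h$.

Given $z\in U$, let $j$ be greatest such that $z\in\Delta_j$. If $z\in
E_j$, then its backward orbits under $F$ and $G$ coincide, and never
return to $U$. Otherwise $h(z)=h_j(z)\in C_j$, since $C_j$ is disjoint
from $\Delta_i$ for $i<j$, and the forward $G$-orbit of $z$ never
returns to $U$. Thus the periodic orbits of $G$ are those of $F$ which
miss $U$. They have the same braid types for both maps, since $h$ is
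isotopic to the identity with support in $U$, and $R$ is one of them.
\end{proof}

Since $U\cap T\subset S$ and $F(U)\subset T$, the hypothesis need only
be checked for the finitely many iterates which correspond to the
symbols of the cuts, including the final $*$.

\subsection{Changing a symbol}

The first lemma below gives conditions under which one symbol of an
orbit can be changed without affecting its braid type
(compare~\cite{dCH03}). The second describes the effect of such a change
on linking numbers. The reverse of a word $w$ is denoted $\hat w$.

\begin{lem}
\label{lem:flip}
Let $w$ be a word of length $n-1$ and let $\Delta=\Delta(\beta,\varphi)$.
Suppose that every itinerary beginning with $w$ exceeds $\varphi$, that
every itinerary beginning with $\hat w$ exceeds $\beta$, and that
$F^j(z)\notin\Delta$ for $1\le j<n$ whenever the future of $z$ begins
with $w$. Then $0w$ and $1w$ describe period $n$ orbits of the same
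braid type.
\end{lem}

\begin{proof}
The points of $S$ whose forward itinerary begins with $w$ form a
rectangle $K$ of full height, which $F^{n-1}$ maps affinely onto a
rectangle of full width. For $z\in F^{-1}(K)$, the condition
$z\in\Int\Delta$ confines the vertical coordinate of $F(z)$ to an
interval, and the condition $F^n(z)\in\Int\Delta$ confines its
horizontal coordinate to an interval. So there is a path $z_t$ in
$F^{-1}(K)$, from the periodic point with word $0w$ to that with word
$1w$, along which both conditions hold.

Choose an isotopy $h_t$, supported in $\Delta$ and starting at the
identity, with $h_t(F^n(z_t))=z_t$. Then $\{F(z_t),\ldots,F^n(z_t)\}$ is
a continuously varying period $n$ orbit of $F\circ h_t$, so its braid
type is constant. Finally, $h_1$ fixes $z_1$, which is the only point of
the last orbit in $\Delta$. By the Alexander trick, $h_1$ is isotopic to
the identity relative to this orbit.
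\end{proof}

\begin{lem}
\label{lem:lk}
Let $0w$ and $1w$ describe orbits $Q_0$ and $Q_1$ of period $k$, and let
$X$ be another periodic orbit. Let $\cW$ be the set of points whose past
begins with $\hat w$ and whose future begins with $w$. Then
$\lk(X,Q_1)-\lk(X,Q_0)$ is at least the number of points of $X$ which
dominate every point of $\cW$, and at most the number which dominate
some point of $\cW$.
\end{lem}

\begin{proof}
For distinct sequences $x$ and $y$ of period $N$ (not necessarily
least), let $\chi(x,y)$ be the number of times in $N$ iterates that the
corresponding points change horizontal order. Consider the effect of
changing $x_0$ from $0$ to $1$ in every period. Assume that $x$ and $y$
also differ at some other position modulo $N$, and let $-r<0$ be the
last such position before $0$.

The comparisons of the pasts and of the futures at time $0$ are not
affected by the change. Within a period, only the horizontal orders at
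times $-r<t\le0$ can be affected, and for $-r<t<0$ there is a crossing
exactly when $x_t=y_t=1$. If $f(y)<f(x)$, then $x$ is nearer than $y$ to
the middle of $S$, and no order changes. If $f(y)>f(x)$, then $x$ passes
from the left of $y$ to its right, and by~\eqref{eq:cross} a crossing is
gained at time $0$. Now $x$ and $y$ have the same symbols at times
$-r<t<0$ and different symbols at time $-r$. So they cross at time $-r$
exactly when their horizontal and vertical orders at time $0$ are
opposite. Hence a second crossing is gained if $b(y)>b(x)$, and one is
lost otherwise. In summary, $\chi(x,y)$ increases by $2$ if $y$
dominates $x$, and is unchanged if it does not.

Take $N=4k\,\#X$, and pass from $(0w)^\infty$ to $(1w)^\infty$ by
changing the $N/k$ relevant symbols in a period one at a time, from left
to right. Each intermediate sequence agrees with one of these two along
half a period. It therefore differs from every $y\in X$ in at least two
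positions modulo $N$, and the calculation above applies at each step.
For $x\in Q_i$ one has $2\lk(X,Q_i)=(k/N)\sum_{y\in X}\chi(x,y)$. So the
difference of the linking numbers is the average, over the steps, of the
number of points of $X$ which dominate a certain point of $\cW$.
\end{proof}

\section{Embedding partial orders}
\label{sec:univ}

The elements of $\Pi$ will be represented by finite sets of intervals,
and each interval by a word taken from one of the star orbits of
Theorem~\ref{thm:known}~d).

\begin{lem}
\label{lem:intervals}
There are dyadic rationals $t_x\in(0,1)$, and finite sets $\Gamma_x$ of
closed subintervals of $(0,1)$ with rational endpoints, defined for
$x\in\Pi$, such that:
\begin{enumerate}[a)]
\item if $y<x$, then $t_y<t_x$ and each interval of $\Gamma_y$ lies in
the interior of an interval of $\Gamma_x$;
\item if $y\not\le x$, then some closed interval $I_0$ with rational
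endpoints lies in the interior of an interval of $\Gamma_y$ and is
disjoint from every interval of $\Gamma_x$.
\end{enumerate}
\end{lem}

\begin{proof}
The $t_x$ are obtained by extending the order on $\Pi$ to a total order
and embedding this in the dyadic rationals. For binary words $u$ and
rationals $t\in[0,1]$, choose intervals $I(u,t)\subset(0,1)$ with
rational endpoints such that $I(u,t)\subset\Int I(u,t')$ for $t<t'$, and
such that $I(u0,1)$ and $I(u1,1)$ are disjoint subintervals of $\Int
I(u,0)$.

Enumerate $\Pi$ as $x_1,x_2,\ldots$, and identify each upward closed
subset with its indicator sequence (padded with $0$s if $\Pi$ is
finite). For $x=x_k$, let $A_x$ consist of the words $u$ of length at
most $k$ such that some upward closed set begins with $u$, and all those
which do contain $x$. Put $\Gamma_x=\{I(u,t_x):u\in A_x\}$.

If $y<x=x_k$ and $u\in A_y$, then $A_x$ contains either $u$ or its
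prefix of length $k$, which gives~a). If $y\not\le x$, let $u$ be a long
prefix of the upward closed set $\{z:z\ge y\}$. Some proper prefix of
$u$ lies in $A_y$, but no prefix of $u$ lies in $A_x$. So $I_0=I(u,0)$
satisfies~b).
\end{proof}

Write $\word{a_1,\ldots,a_k}=0^{a_1}11\,0^{a_2}11\ldots0^{a_k}11$, and
call the $a_i$ \emph{letters}. The unimodal order on sequences
$1\word{a_1,a_2,\ldots}$ is the lexicographic order on their letters,
and on sequences $\word{a_1,a_2,\ldots}$ it is the reverse of this
order. For rationals $\theta\in(20,21)$ and $\psi\in(5,6)$, define
palindromic lists of letters $\ell(\theta)$ and $s(\psi)$ by
\[
c_{1/\theta}1=1\word{\ell(\theta)},\qquad w_{1/\psi}11=\word{s(\psi)}.
\]
Their lengths are the denominators of $\theta$ and $\psi$, and the sums
of their first $k$ letters are $\lfloor k\theta\rfloor+1-2k$ and $\lceil
k\psi\rceil-1-2k$. The letters of $\ell(\theta)$ are $18$ and $19$, and
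are called \emph{long}. Those of $s(\psi)$ are $3$ and $4$, and are
called \emph{short}.

\begin{lem}
\label{lem:lex}
\begin{enumerate}[a)]
\item If $\theta<\theta'$, then any final segment of $\ell(\theta)$
followed by a short letter is lexicographically less than
$\ell(\theta')$.
\item If $\psi>\psi'$, then $s(\psi)$ followed by a letter greater than
$4$ is lexicographically greater than $s(\psi')$.
\end{enumerate}
In both cases the two lists disagree at a place where both are defined.
\end{lem}

\begin{proof}
Any $k$ consecutive letters of $\ell(\theta)$ have sum at most $\lfloor
k\theta\rfloor+1-2k$. Now $\lfloor k\theta\rfloor\le\lfloor
k\theta'\rfloor$, with strict inequality when $k$ is the denominator of
$\theta'$. So either the segment disagrees with $\ell(\theta')$ and is
smaller at the first disagreement, or it is a proper prefix of
$\ell(\theta')$ and the short letter decides. Part~b) follows in the
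same way from $\lceil k\psi\rceil\ge\lceil k\psi'\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
To an interval $I=[i_-,i_+]$ associate $\theta(I)=20+i_+$ and
$\psi(I)=5+i_-$, and the word
\[
W(I)=\word{8,s(\psi(I)),\ell(\theta(I)),s(\psi(I)),8}.
\]
To a dyadic rational $t=0.\epsilon_1\ldots\epsilon_k$ with
$\epsilon_k=1$ associate the word
\[
Z(t)=\word{2,d_k,\ldots,d_1}\,0^{10}\,101\,\word{10,d_1,\ldots,d_k,2},
\qquad d_i=3+\epsilon_i.
\]
The past and the future of the \emph{centre} of $Z(t)$, that is, the $0$
in the displayed $101$, both begin $10^{10}11$ and increase strictly
with $t$.

Let $P_x$ be the orbit described by the concatenation of $Z(t_x)$, the
words $W(I)$ for $I\in\Gamma_x$, and some copies of $\word8$ and
$\word9$. The copies are chosen so that $\lambda(P_x)$ is a power of $2$
and the period is odd. Then $P_x$ is pseudo-Anosov, by
Lemma~\ref{lem:coprime} and Theorem~\ref{thm:known}~a).

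Suppose that $y<x$. The points of $P_y$ are of three kinds.
\begin{enumerate}[i)]
\item A point whose future begins $10^{18}$ is the first $1$ of a pair
$11$ preceding a long letter in some $W(I)$. The letters of its future
begin with a final segment of $\ell(\theta(I))$ and then a short letter.
Those of its past begin either with a long letter, or with $s(\psi(I))$
and then a letter greater than $4$. Choose $I'\in\Gamma_x$ with
$I\subset\Int I'$. By Lemma~\ref{lem:lex}, the point is dominated by the
first $1$ of the pair which precedes $\ell(\theta(I'))$ in $W(I')$.
\item A point whose past begins $10^{18}$ is dominated symmetrically.
\item Any other point either is the centre of $Z(t_y)$, or has past and
future less than all sequences beginning $10^{10}11$. It is dominated by
the centre of $Z(t_x)$.
\end{enumerate}
Hence $P_x$ forces $P_y$, by Theorem~\ref{thm:dom}.

Now suppose that $y\not\le x$, and let $I_0$ be given by
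Lemma~\ref{lem:intervals}~b). Put $\theta=\theta(I_0)$,
$\psi=\psi(I_0)$, $q=1/\theta$ and $r=1/\psi$. The orbit $Q$ with code
$c_q1w_r1$ has word $\word{\ell(\theta),s(\psi)}$. The argument just
given shows that $P_y$ dominates $Q$, and so forces it. It is therefore
enough to show that $P_x$ does not force $Q$.

Let $\Delta=\Delta(\beta,\varphi)$, where $\beta=w_r01*$ and
$\varphi=10w_q*$. This disk satisfies the hypothesis of
Lemma~\ref{lem:prune}. For along $\varphi$, each iterate has either a
future which does not begin $10$, or a past which begins $0^{18}$. Along
$\beta$, no iterate has a future which begins $10^{18}$. Moreover each
of the four orbits $c_qcw_rc'$ meets $\Delta$: the point with symbol
$c'$ has future $c_q\ldots>\varphi$ and past $w_rc10\ldots>\beta$.

On the other hand, $P_x$ is disjoint from $\Delta$. A point of $P_x$ in
$\Delta$ would be of kind~i), and its past could not begin with a long
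letter. So it would be the point preceding $\ell(\theta(I))$ in $W(I)$,
for some $I\in\Gamma_x$. Since $I$ and $I_0$ are disjoint, either
$\theta(I)<\theta$ or $\psi(I)>\psi$. In the first case its future is
less than $\varphi$, by Lemma~\ref{lem:lex}~a). In the second its past
is less than $\beta$, by Lemma~\ref{lem:lex}~b); note that if the
disagreement is at the last letter of $s(\psi)$, then the past begins
$w_r00$ or $w_r011$. By Lemma~\ref{lem:prune} and
Theorem~\ref{thm:known}~d), $P_x$ does not force $Q$.
\end{proof}

\section{Forcing and satisfiability}
\label{sec:hard}

\subsection{Block orbits}

\begin{defns}
A \emph{block orbit} is one described by a word
\[
0^{a_1}1c_11\;0^{a_2}1c_21\;\ldots\;0^{a_m}1c_m1,
\qquad a_i\ge2,\quad c_i\in\{0,1\}.
\]
The $a_i$ are the \emph{values} of its $m$ blocks. The point at $c_i$ is
a \emph{tip}, with past value $a_i$ and future value $a_{i+1}$. Write
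\[
[a_1,c_1,a_2,\ldots,a_r]=10^{a_1}\,1c_11\,0^{a_2}\ldots0^{a_r}.
\]
A \emph{block cut} is a word of this form followed by $*$.
\end{defns}

The future of the tip at $c_i$ is $[a_{i+1},c_{i+1},a_{i+2},\ldots]$,
and its past is $[a_i,c_{i-1},a_{i-1},\ldots]$. The following facts will
be used without further comment.
\begin{enumerate}[a)]
\item Such sequences are ordered lexicographically by their entries,
except that the order is reversed once an odd number of the entries
$c_i$ have been equal to $1$. A block cut behaves as though its last
entry were $a_r+1/2$.
\item A point which is not a tip has a past or a future beginning with
$0$, and neither begins $100$. It is therefore dominated by every tip,
and lies outside every disk defined by block cuts. For the same reason,
the hypothesis of Lemma~\ref{lem:prune} for block cuts need only be
checked at the tips inside the cuts.
\item A block orbit with greatest value $a$ has height $1/(a+1)$ and
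period greater than $a+1$, so it is not of finite order. By
Lemma~\ref{lem:coprime}, it is pseudo-Anosov if its period is coprime to
$2m$.
\end{enumerate}

\subsection{Nodes and tests}

It is enough to consider formulas $\cF$ in which each variable occurs
twice positively and once negatively~\cite{Tov}. Indeed, given any
formula, replace the $k$ occurrences of a variable by new variables
$x_1,\ldots,x_k$, and add the clauses $\neg x_i\vee x_{i+1}$ (indices
modulo $k$). Then exchange $x_i$ with its negation if it occurs twice
negatively.

The formula is first converted into a system of local constraints,
modelled on the constraint logic of Hearn and Demaine~\cite{HD}. Each
occurrence of a variable in a clause gives two \emph{nodes}, called
\emph{partners}: a \emph{clause node}, and a \emph{variable node} which
is positive or negative according to the occurrence. A node has four
\emph{states} $00$, $01$, $10$ and $11$, and two distinguished sets of
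states:
\[
\begin{array}{l|c|c}
&\text{left set}&\text{right set}\\ \hline
\text{clause node}&\{00\}&\{01\}\\
\text{positive node}&\{01,11,10\}&\{10,00\}\\
\text{negative node}&\{10\}&\{00\}
\end{array}
\]
The nodes are arranged in \emph{groups}, together with objects called
\emph{tests}. The group of a clause consists of its clause nodes, in the
pattern
\[
\text{test, node, test, \dots, node, test.}
\]
The group of a variable consists of its variable nodes, in the pattern
\[
\text{positive node, test, positive node, test, negative node, test.}
\]

A \emph{setting} assigns a state to each node. It has a \emph{conflict}
if some clause node has first symbol $1$ and its partner has second
symbol $1$. A test \emph{fails} if the node preceding it in its group
(if any) has its state in its right set, and the node following it in
its group (if any) has its state in its left set.

\begin{lem}
\label{lem:sat}
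$\cF$ is satisfiable if and only if there is a setting with no conflict
in which no test fails.
\end{lem}

\begin{proof}
Given a satisfying assignment, choose a true literal in each clause.
Give its clause node state $10$, the earlier nodes of the group state
$01$, and the later ones state $00$. Give the three nodes of a variable
the states $00,00,01$ if it is true, and $01,01,10$ if it is false. No
test fails. There is no conflict, since the variable node of a true
literal has second symbol $0$.

Conversely, take such a setting, and declare a variable to be true if
its negative node has second symbol $1$. If a variable is false, then
the last test of its group shows that the negative node has state $10$.
The other two tests then show in turn that both positive nodes have
second symbol $1$. So the variable node of every false literal has
second symbol $1$. If all of the nodes of some clause had first symbol
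$0$, the tests would show, from left to right, that each has state $01$,
and the last test would fail. Hence each clause has a node with first
symbol $1$, and its literal is true because there is no conflict.
\end{proof}

\subsection{The orbit $P$}

Arrange the groups around a circle. Each node will be represented by
three consecutive blocks, and each test by two. Between any two
consecutive nodes or tests place one further block, called a
\emph{filler}, except that two fillers are placed immediately before
each clause node and immediately after each variable node. Let $m$ be
the total number of blocks, and put $H=1000m^2$.

Number the tests $1,\ldots,J$, and the occurrences of variables
$J+1,\ldots,L$. Write $\alpha_i=H+30i$ and $\nu_i=H-30i$. The values of
the blocks are
\[
\begin{array}{ll}
(\alpha_j,\ \nu_j)&\text{for test $j$,}\\
(\nu_g-6,\ \alpha_g,\ \nu_g+6)&\text{for the clause node of occurrence $g$,}\\
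(\nu_g+3,\ \alpha_g,\ \nu_g-3)&\text{for the variable node of occurrence $g$.}
\end{array}
\]
The fillers have values $\nu_L-15,\nu_L-18,\ldots$, except that the
smallest is reduced by less than $2m$ so that the period $n$ is
congruent to $1$ modulo $2m$. Thus each $\alpha_g$ with $g>J$ occurs
twice, every other value occurs once, and distinct values differ by at
least $3$. All values lie within $30m$ of $H$.

The tips inside a node or a test are called \emph{switches}. The other
tips, which are adjacent to fillers, are called \emph{low}, and are all
given the symbol $1$. For a setting $\sigma$, let $P_\sigma$ be the
block orbit in which the two switches of each node spell its state, and
the switch of each test has symbol $0$. Let $P$ be the orbit in which
every state is $00$. All of these orbits are pseudo-Anosov.

Say that a number $v$ has \emph{level} $i$ if $|v-H-30i|<15$. The past
and future values of any switch have levels $(i,-i)$ for some $i$ with
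$1\le|i|\le L$, and the fillers lie below level $-L$.

\begin{lem}
\label{lem:same}
If $\sigma$ has no conflict, then $P_\sigma$ has the same braid type as
$P$.
\end{lem}

\begin{proof}
Treat the occurrences $g$ one at a time, writing $\alpha=\alpha_g$ and
$\nu=\nu_g$. Those of the four switches which are to have symbol $1$ are
changed in the order of the following table, using Lemma~\ref{lem:flip}
with the cuts shown.
\[
\begin{array}{l|c|c}
\text{switch}&\beta&\varphi\\ \hline
\text{clause node, first}&[\nu-7]*&[\alpha,0,\nu]*\\
\text{variable node, second}&[\alpha,0,\nu]*&[\nu-4]*\\
\text{variable node, first}&[\nu]*&[\alpha-1]*\\
\text{clause node, second}&[\alpha-1]*&[\nu]*
\end{array}
\]
Since there is no conflict, at most one of the first two rows is used,
and then all four switches still have symbol $0$. In each row the switch
to be changed lies in the disk. By considering levels, the only other
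tip which could do so is the corresponding switch of the partner node.
In the four rows, this tip has future $[\alpha,0,\nu-3,\ldots]$, past
$[\alpha,0,\nu-6,\ldots]$, past value $\nu-6$, and future value $\nu-3$
respectively, so it lies outside the disk. None of these comparisons
involves the symbol being changed, and so Lemma~\ref{lem:flip} applies.
\end{proof}

\subsection{The orbit $R$}

Consider the switch of test $j$ in $P_\sigma$. If a node follows the
test in its group, the future of the switch passes through two or three
low tips and then reads the state of the node. It therefore increases
with the state in the order $00,01,11,10$ for a variable node, and in
the reverse order for a clause node. Likewise, if a node precedes the
test in its group, the past increases with its state in the order
$00,10,11,01$ for a clause node, and in the reverse order for a variable
node. In every case, the left or right set concerned is a final segment
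of the order.

Suppose that a node follows the test in its group. Take the futures
given by the greatest state outside its left set and by the least state
inside it. They first differ at a switch. Truncate the smaller future
just after the value which follows that switch, and increase this value
by $1$. Call the resulting word $u_j$, and put $\varphi_j=u_j*$. The
smaller future has an even number of symbol entries equal to $1$ up to
and including that switch, so increasing the value increases the
sequence. Hence
\begin{equation}
\label{eq:order}
\text{futures for states outside the set}\;<\;u_j1\ldots\;<\;\varphi_j
\;<\;\text{futures for states in the set}.
\end{equation}
If no node follows the test in its group, put $\varphi_j=[\nu_j-1]*$.
Define a word $v_j$ and a cut $\beta_j=v_j*$ in the same way, using
pasts and the right set of the preceding node. If there is no such node,
put $\beta_j=[\alpha_j-1]*$. Then the switch of test $j$ lies in
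$\Delta(\beta_j,\varphi_j)$ if and only if the test fails.

Let $\gamma_i=[H+30i-15]*$ be the cut at the bottom of level $i$, and
let $U$ be the union of the disks
\begin{enumerate}[U1)]
\item $\Delta(\gamma_i,\gamma_{1-i})$ for $1-L\le i\le L$;
\item $\Delta(\gamma_{-j},\gamma_j)$ for $1\le j\le J$;
\item $\Delta(\beta_j,\varphi_j)$ for $1\le j\le J$.
\end{enumerate}
A tip with a value below level $-L$ lies outside $U$. A tip with levels
$(i,-i)$ lies in no disk U1), can lie in the $j$th disk U2) only if
$i=-j$, and can lie in the $j$th disk U3) only if $i=j$. Each tip inside
one of the cuts either has a filler value or has levels $(i,-i)$ with
$|i|>J$. So $U$ satisfies the hypothesis of Lemma~\ref{lem:prune}.

The block orbit $R$ is made from the following strings of blocks:
\begin{enumerate}[i)]
\item for each occurrence $g$, three blocks with values
$(\nu_g+9,\alpha_g+1,\nu_g+9)$;
\item for each $u_j$, a string containing a tip with past value
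$\alpha_j+1$ and future beginning $u_j1$, and no blocks other than those
specified by these conditions;
\item for each $v_j$, the analogous string with past beginning $v_j1$
and future value $\nu_j+1$.
\end{enumerate}
The strings are separated by blocks of value $\nu_L-15$, and all
unspecified symbols are $0$. One of the separating values is reduced so
that the period is congruent to $1$ modulo twice the number of blocks.
Then $R$ is pseudo-Anosov.

\begin{lem}
\label{lem:R}
$R$ is disjoint from $U$. If no test fails in $\sigma$, then $R$
dominates $P_\sigma$.
\end{lem}

\begin{proof}
By the remarks on levels above, the only tips of $R$ which could lie in
$U$ are those specified in~ii) and~iii), and they could lie only in
$\Delta(\beta_j,\varphi_j)$. They do not, by~\eqref{eq:order} and its
analogue for pasts.

The switches of the nodes of $P_\sigma$ are dominated by tips in the
strings~i). A low tip has one value below level $-L$ and the other below
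level $L$, so it is dominated by a tip in the string~i) with $g=L$. If
test $j$ does not fail, then an adjacent node of its group has its state
outside the relevant set. By~\eqref{eq:order} or its analogue, the
switch of the test is then dominated by the tip specified in~ii)
or~iii).
\end{proof}

The remaining ingredient is the following partial converse of
Lemma~\ref{lem:same}, which is proved in Section~\ref{sec:app}.

\begin{lem}
\label{lem:identify}
Let $P'$ be a horseshoe orbit which has the braid type of $P$ and is
disjoint from $U$. Then there is a setting $\sigma$ with no conflict
such that the words of $P'$ and $P_\sigma$ agree, except possibly at the
switches of the tests.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The orbits $P$ and $R$ have $O(m)$ blocks of length $O(m^2)$, where $m$
is linear in the size of $\cF$, and their codes can be computed in
polynomial time.

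If $\cF$ is satisfiable, let $\sigma$ be given by Lemma~\ref{lem:sat}.
Then $R$ forces $P_\sigma$ by Lemma~\ref{lem:R} and
Theorem~\ref{thm:dom}, and $P_\sigma$ has the braid type of $P$ by
Lemma~\ref{lem:same}.

Conversely, suppose that $R$ forces $P$. By Lemmas~\ref{lem:prune}
and~\ref{lem:R}, some horseshoe orbit $P'$ with the braid type of $P$ is
disjoint from $U$. Let $\sigma$ be given by Lemma~\ref{lem:identify}.
The cuts $\beta_j$ and $\varphi_j$ end before reaching the switch of
another test. So if test $j$ failed in $\sigma$, then $P'$ would meet
$\Delta(\beta_j,\varphi_j)$. Hence no test fails, and $\cF$ is
satisfiable by Lemma~\ref{lem:sat}.
\end{proof}

\section{Proof of Lemma~\ref{lem:identify}}
\label{sec:app}

The word of $P'$ will be reconstructed from its linking numbers with
orbits of one or two blocks. Those with one block show that $P'$ is a
block orbit.

\begin{lem}
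\label{lem:block}
Let $X$ be a pseudo-Anosov block orbit with $k\ge2$ blocks and period
$N$. Suppose that $s\ge2$ is less than all of its values and that
$(k+1)s>N$. Then any horseshoe orbit $X'$ with the braid type of $X$ is
a block orbit with $k$ blocks, with all values at least $s$, and with
the same greatest value as $X$.
\end{lem}

\begin{proof}
The orbits $B_0$ and $B_1$ with codes $10^s10$ and $10^s11$ are those of
Theorem~\ref{thm:known}~c) with $q=1/(s+1)$. Both are dominated by $X$,
and $\lk(X,B_1)-\lk(X,B_0)=k$ by Lemma~\ref{lem:lk}. By
Corollary~\ref{cor:link}, the linking numbers of $X'$ with $B_0$ and
$B_1$ also differ by $k$. By Lemma~\ref{lem:lk} again, at least $k$
points of $X'$ have past and future both beginning $10^s$.

Call a run of $0$s in $X'$ \emph{large} if it has length at least $s$.
Each of these points is the middle symbol of a word $1c1$ joining two
large runs, and different points precede different runs. But there are
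at most $k$ large runs, since $(k+1)s>N$. So there are exactly $k$, and
each is joined to the previous one by a word $1c1$. The statement about
the greatest value follows from the invariance of height.
\end{proof}

Let $a$ and $b$ be integers within $40m$ of $H$ such that $a+b$ is odd,
and let $\cM(a,b)$ be the set of the four block orbits with the two
values $a$ and $b$. These have odd period, and so are pseudo-Anosov. By
Lemma~\ref{lem:block}, no other horseshoe orbit has the braid type of
any of them. Write
\[
\Lk(X;a,b)=\{\lk(X,Q):Q\in\cM(a,b)\}.
\]
Corollary~\ref{cor:link} gives the following for $\{X,X'\}=\{P,P'\}$:
\begin{equation}
\label{eq:transfer}
\text{if $X$ dominates every orbit in $\cM(a,b)$, then }
\Lk(X;a,b)\subset\Lk(X';a,b).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:identify}]
Let $s$ be one less than the least value of $P$. The choice of $H$
ensures that $(m+1)s>n$. So $P'$ is a block orbit with $m$ blocks, whose
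values are at least $s$ and whose greatest value is $\alpha_L$. The rest
of the proof is in five steps, in which $X$ denotes either $P$ or $P'$.

\smallskip\noindent
i) \emph{$P'$ has the same values as $P$, with the same multiplicities.}

Let $s\le a<\alpha_L$, and choose $b\in\{s-1,s-2\}$ with $a+b$ odd. Let
$N_a$ be the number of blocks of $X$ with value at least $a$. In an
orbit of $\cM(a,b)$, the tip with past value $b$ has future
$[a,c,b,\ldots]$, where $c$ is the symbol of the other tip. Since all
values of $X$ exceed $b$, this tip is dominated by $N_a$ tips of $X$ if
$c=0$, and by $N_{a+1}$ if $c=1$. The same holds for the other tip, with
past and future exchanged. By Lemma~\ref{lem:lk},
\[
\Lk(X;a,b)=\{l,\ l+N_a,\ l+N_a+N_{a+1}\}
\]
for some $l$. Since $N_{a+1}>0$, both $P$ and $P'$ dominate all four
orbits. By~\eqref{eq:transfer}, they have the same $N_a$ and $N_{a+1}$.

\smallskip\noindent
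ii) \emph{Each filler value is adjacent to the same values in $P'$ as in
$P$.}

Let $a,b\ge s-1$ be integers which are not values of $P$, with $a+b$
odd, $a<\alpha_L$ and $b<\nu_L-6$. Let $u$ be the number of tips of $X$
with past value greater than $a$ and future value greater than $b$.
Define $v$ in the same way with $a$ and $b$ exchanged. By
Lemma~\ref{lem:lk},
\[
\Lk(X;a,b)=\{l,\ l+u,\ l+v,\ l+u+v\}
\]
for some $l$. This set has at least three elements exactly when $u,v>0$,
and then $X$ dominates all four orbits. This is the case for $X=P$,
because of the switches adjacent to $\alpha_L$. By~\eqref{eq:transfer}
it is then the case for $X=P'$, and the two sets are equal. In
particular $u+v$ is the same for $P$ and $P'$.

Now $u+v$ is the number of ordered pairs of adjacent blocks, taken in
either direction, whose values exceed $a$ and $b$ respectively. Each gap
between consecutive values contains integers of both parities, so the
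condition that $a+b$ be odd is no restriction. Also $u+v=0$ for both
orbits when $a>\alpha_L$. Taking differences in $a$ and in $b$ gives the
number of adjacencies between any value and any filler value.

\smallskip\noindent
iii) \emph{$P'$ has the same cyclic sequence of values as $P$, except
that for some occurrences $g$ the triples $(\nu_g-6,\alpha_g,\nu_g+6)$
and $(\nu_g+3,\alpha_g,\nu_g-3)$ may be reconnected as
$(\nu_g-6,\alpha_g,\nu_g-3)$ and $(\nu_g+3,\alpha_g,\nu_g+6)$.}

Consider the tips which are not adjacent to filler values. By~i)
and~ii), each value is adjacent to the same number of these in $P'$ as
in $P$. So the total of the levels of their past and future values is
the same in $P'$ as in $P$, namely zero. Since $P'$ avoids the disks
U1), no one tip contributes a positive amount. Hence each has levels of
the form $(i,-i)$. It follows that $\alpha_j$ is adjacent to $\nu_j$ for
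each test $j$, and that each of the four values of level $-g$ is
adjacent to $\alpha_g$ for each occurrence $g$. Since $P'$ avoids the
disks U2), $\alpha_j$ precedes $\nu_j$.

Deleting the values $\alpha_g$ ($g>J$) cuts the cyclic sequence of $P$
into strings, whose entries are all distinct. It has been shown that the
same strings occur in $P'$. They are traversed in the same direction,
because each contains a test. So each $\alpha_g$ in $P'$ is preceded by
$\nu_g-6$ or $\nu_g+3$, and is followed by $\nu_g+6$ or $\nu_g-3$.

\smallskip\noindent
iv) \emph{There is no reconnection, and the setting $\sigma$ read from
the switches of $P'$ has no conflict.}

Fix an occurrence $g$, and write $\alpha=\alpha_g$ and $\nu=\nu_g$. The
disk $\Delta([\nu]*,[\alpha,0,\nu]*)$ satisfies the hypothesis of
Lemma~\ref{lem:prune}, and meets every orbit in $\cM(\alpha,\nu+1)$. It
is disjoint from $P$: the only tip of $P$ with past value greater than
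$\nu$ and future value at least $\alpha$ has future
$[\alpha,0,\nu-3,\ldots]$. Hence $P$ does not force the orbit
$Q\in\cM(\alpha,\nu+1)$ whose tips both have symbol $0$. Neither does
$P'$, which has the same braid type. By Theorem~\ref{thm:dom}, $P'$ does
not dominate $Q$.

One tip of $Q$ has past value $\nu+1$ and future
$[\alpha,0,\nu+1,\ldots]$, and the other has past and future exchanged.
If $P'$ contained the triple $(\nu+3,\alpha,\nu+6)$, then the two tips
inside this triple would dominate those of $Q$, whatever their symbols.
So there is no reconnection. If there were a conflict at $g$, then the
first switch of the variable node would have past value $\nu+3$ and
future $[\alpha,1,\ldots]$. The second switch of the clause node would
have past $[\alpha,1,\ldots]$ and future value $\nu+6$. Again $P'$ would
dominate $Q$.

\smallskip\noindent
v) \emph{Every low tip of $P'$ has symbol $1$.}

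Let $a=\alpha_L-1$, and choose $b\in\{\nu_L-7,\nu_L-8\}$ with $a+b$ odd.
Let $Q\in\cM(a,b)$ have both tip symbols $0$. As in~ii),
$\Lk(P;a,b)=\Lk(P';a,b)$, and comparing least elements gives
$\lk(P,Q)=\lk(P',Q)$. Now apply Lemma~\ref{lem:lk} with $Q$ as the fixed
orbit, changing the tip symbols of $P'$ one at a time into those of $P$.
Both values of a switch exceed $b$, so no point of $Q$ dominates it, and
changing its symbol leaves the linking number unaltered. A low tip has
one value less than $b$ and the other less than $a$, so it is dominated
by a tip of $Q$. Changing its symbol from $0$ to $1$ therefore strictly
increases the linking number. Since all low tips of $P$ have symbol $1$,
the same must be true of $P'$.
\end{proof}

\end{document}
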